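\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\bdd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Knots that share arbitrarily many Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Two distinct knots in $S^3$ have the same $r$ surgery for only
  finitely many slopes $r$.  Kegel and Piccirillo found pairs with
  four such slopes and conjectured that the number is unbounded.  We
  prove this by showing that every finite set of slopes of the form
  $1/n$ is exactly the set of slopes shared by some pair of knots.
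  More generally, every finite pattern of coincidences among the $1/n$
  surgeries on finitely many knots is realized by slice knots of genus
  one.  The stronger form of the conjecture, in which the slopes are
  required to be integers, is not obtained.
\end{abstract}

\section{Introduction}

Let $K(r)$ be the manifold obtained by $r$ surgery on a knot $K$ in
$S^3$.  Two knots $K$ and $K'$ {\it share\/} the slope $r$ if there is
an orientation preserving homeomorphism from $K(r)$ to $K'(r)$.  The
trivial slope is shared by all knots, so only slopes $r\in\QQ$ are
counted.

How many slopes can two distinct knots share?  The first examples with
one shared slope are due to Lickorish [Li].  Brakes [Br] gave examples
for each slope $1/n$; see also Wakelin [Wa].  Osoinach [Os] found
infinitely many knots with the same $0$ surgery, and Hayden,
Piccirillo and Wakelin [HPW] proved that each rational slope is shared
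by some pair.  In the other direction, a given pair shares only
finitely many slopes.  This was a folk theorem until Sorya [Sor]
proved it, with a bound depending on the two knots.

For a long time it was expected that distinct knots share at most one
slope.  Kegel and Piccirillo [KP] disproved this with pairs sharing
four slopes, which as far as we know is the largest number in the
literature.  In the introduction of [KP] they conjecture that the
number of shared slopes has no upper bound.  In their list of open
questions they state the conjecture with integral slopes, and ask
whether a prescribed finite set of rational slopes can be shared.

We will prove that there is no upper bound.  In fact, for any finite
set $R$ of slopes of the form $1/n$ there are two knots which share
the slopes in $R$ and no others.  One can do the same with any finite
number of knots, prescribing separately for each slope in $R$ which of
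the knots share it.  See Theorem 3.4 and Corollary 3.5 below.  Thus
the finiteness theorem of [Sor] is the only restriction on how slopes
$1/n$ can be shared among finitely many knots.  The only integers
among these slopes are $\pm1$, so we do not prove the integral form of
the conjecture.  Arbitrary finite sets of slopes are realized in
Theorem 3.6, but in manifolds other than $S^3$.

Our setup resembles the one used by Wu [Wu] for Montesinos knots.
There a knot is viewed as one component of a link whose other
component is trivial.  The surgery is done first, in the solid torus
complementary to the trivial component, and the boundary is closed up
afterwards; $1/n$ filling on the trivial component gives a family of
twisted knots in $S^3$.  We work with the Whitehead link, in which
both components are trivial.  The manifold $W_r$ obtained by $r$
surgery in the solid torus is then itself a knot exterior in $S^3$
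when $r=1/n$.  Hence a copy of $W_{1/n}$ can be built into the
exterior of a satellite knot beforehand.  After $1/n$ surgery there
are two copies, and a symmetry exchanging them can erase the
difference between two knots.

That $1/n$ surgery on a Whitehead double is a union of two knot
exteriors is also the basis of the examples with one slope in [Br,
Wa], which are the closest earlier constructions.  The new step is to
make one and the same difference, namely a sign in a gluing map,
disappear at many slopes.  This is done in Section 2 by iterated
splicing with the Borromean rings.  Splicing and its relation to the
JSJ decomposition are standard [EN, Bu].  The symmetry which results
from splicing two knots to the Borromean rings was noted by Etnyre and
V\'ertesi [EV], and the sign rule below is the familiar antisymmetry
of Milnor's triple linking number [Mi].

\section{A gluing theorem}

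All 3-manifolds are compact, connected and oriented.  Such a manifold
is called hyperbolic if its interior has a complete hyperbolic metric
of finite volume.  For an oriented link $L=L_0\cup\dots\cup L_k$ in
$S^3$, let $E(L)$ be its exterior, let $T_i=\bdd N(L_i)$, and let
$(m_i,l_i)$ be the meridian and the preferred longitude of the knot
$L_i$.

A {\it marked manifold\/} is a 3-manifold $X$ whose boundary is a
torus, together with an ordered basis $(\mu,\lambda)$ of $H_1(\bdd X)$
having the same intersection number as the meridian and longitude on
the boundary of a knot exterior.  We write $X=X'$ if there is an
orientation preserving homeomorphism from $X$ to $X'$ which matches
the bases.  Let $-X$ be the {\it same oriented manifold\/} with the
basis $(-\mu,-\lambda)$.  A minus sign will never denote a change in
the orientation of a 3-manifold.  We call $X$ {\it reversible\/} if
$X=-X$, and {\it admissible\/} if it is irreducible and $\bdd X$ is
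incompressible.  Let $\widehat X$ be the Dehn filling of $X$ along
$\mu$.

The exterior of an oriented knot is marked by its meridian and
longitude.  Let $U$ be the exterior of the unknot.  It is a solid
torus in which $\lambda$ bounds a disk, and $U=-U$.

Given marked manifolds $X_1,\dots,X_k$, the {\it splice\/}
$L[X_1,\dots,X_k]$ is obtained by gluing $X_i$ to $E(L)$ along $T_i$,
with $\mu$ identified to $l_i$ and $\lambda$ to $m_i$.  It is marked
by $(m_0,l_0)$.  Gluing $U$ to $T_i$ in this way is the trivial
filling of $L_i$.

We will use the JSJ decomposition [JS, Jo].  An irreducible 3-manifold
whose boundary is empty or consists of incompressible tori has a
minimal family of incompressible tori cutting it into Seifert fibered
and atoroidal pieces, and this family is unique up to isotopy.  If
admissible manifolds and hyperbolic manifolds are glued along boundary
tori, and each of these tori has a hyperbolic manifold on at least one
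side, then the JSJ pieces of the result are the JSJ pieces of the
manifolds that were glued.  In particular, if $L$ is hyperbolic and
the $X_i$ are admissible then $L[X_1,\dots,X_k]$ is admissible, and
$E(L)$ is the piece containing its boundary.

\begin{lemma} Let $h$ be an orientation preserving homeomorphism of a
  hyperbolic 3-manifold to itself which preserves a boundary torus $T$
  and a slope on $T$.  Then $h$ acts on $H_1(T)$ as $\pm1$.
\end{lemma}

\proof By Mostow--Prasad rigidity the action is induced by an
isometry, so it is an element of finite order in $SL(2,\mathbb Z)$.
It has an eigenvalue $\pm1$, hence it is $\pm1$.  \qed

\medskip

Let $B=B_0\cup B_1\cup B_2$ be the Borromean rings, and write $[X,Z]$
for $B[X,Z]$.  Recall that $B$ is hyperbolic and its proper sublinks
are trivial.

\begin{lemma} (1) $[-X,Z]=[X,-Z]=[Z,X]=-[X,Z]$.

  (2) Suppose $X,Z,X',Z'$ are admissible and $[X,Z]=\e[X',Z']$, where
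  $\e=\pm1$.  Then there are signs $\alpha,\beta$ such that either

  \quad (i) $X=\alpha X'$, $Z=\beta Z'$ and $\alpha\beta=\e$, or

  \quad (ii) $X=\alpha Z'$, $Z=\beta X'$ and $\alpha\beta=-\e$.
\end{lemma}

\proof (1) The usual picture of $B$ as three ellipses in the
coordinate planes is isotopic to the link given by
$$
\begin{array}{l}
B_0(\theta)=e^{\cos2\theta}(\cos\theta,\ \sin\theta,\ 0),\\
B_1(\theta)=e^{\cos2\theta}(0,\ \cos\theta,\ \sin\theta),\\
B_2(\theta)=e^{\cos2\theta}(\sin\theta,\ 0,\ \cos\theta).
\end{array}
$$
The rotation $(x,y,z)\mapsto(-x,y,-z)$ reverses $B_0$ and $B_1$ and
preserves the orientation of $B_2$.  An orientation preserving
homeomorphism of $S^3$ which reverses a knot negates both its meridian
and its longitude, so $[-X,Z]=-[X,Z]$.  The map
$$\tau(x,y,z)=\frac{(-y,\,-x,\,z)}{x^2+y^2+z^2}$$
is a product of two reflections of $S^3$, so it preserves orientation.
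It takes $B_0(\theta)$ to $B_0(-\theta-\pi/2)$, $B_1(\theta)$ to
$B_2(\theta-\pi/2)$, and $B_2(\theta)$ to $B_1(\theta+\pi/2)$.  Thus
it reverses $B_0$ and exchanges the oriented curves $B_1$ and $B_2$,
which gives $[Z,X]=-[X,Z]$.  The remaining identity follows from these
two.

(2) By the uniqueness of the JSJ decomposition we may assume that the
homeomorphism restricts to a homeomorphism $h$ of $E(B)$, acting on
$H_1(T_0)$ as $\e$.  One of $h$ and $\tau h$ preserves each $T_i$.
This map preserves $l_i$ up to sign, since $l_i$ generates the kernel
of $H_1(T_i)\to H_1(E(B))$, so by Lemma 2.1 it acts on each $H_1(T_i)$
as $\pm1$.  Therefore $h$ takes $(m_1,l_1)$ to $\alpha(m_i,l_i)$ and
$(m_2,l_2)$ to $\beta(m_j,l_j)$, where $\{i,j\}=\{1,2\}$ and
$\alpha,\beta$ are signs.  This gives the equalities of marked
manifolds in (i) if $i=1$, and those in (ii) if $i=2$.

It also shows that $h$ extends to an orientation preserving
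homeomorphism of $(S^3,B)$.  The triple linking number of $B$ is
$\pm1$, and it changes sign when one component is reversed or two
components are transposed [Mi].  Hence $\e\alpha\beta=1$ if $i=1$, and
$\e\alpha\beta=-1$ if $i=2$.  \qed

\medskip

We also need a link with trivial components which remembers signs.
Let $J$ be the closure of the alternating 3-braid
$\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-2}$.
This is the knot $8_{17}$, which is not invertible by a theorem of
Kawauchi [Ka]: no orientation preserving homeomorphism of $S^3$ takes
$J$ to itself with the opposite orientation.  Let $Q_1$ be a small
circle around the first two strands, next to the last letter
$\sigma_1$.  A full twist along $Q_1$ changes this letter to
$\sigma_1^{-1}$.  Let $Q_0$ be the resulting knot, and put $Q=Q_0\cup
Q_1$, with any orientation.  The braid relation gives
$$\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-2}
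=\sigma_1^2\sigma_2^{-2}\sigma_1^{-1}\sigma_2^{-1}
=\sigma_1\sigma_2^{-1}\sigma_1^{-2},$$
which is conjugate to $\sigma_2^{-1}\sigma_1^{-1}$.  Thus both
components of $Q$ are trivial.  Their linking number is $\pm2$.

Adams [Ad] proved the following.  Take a reduced alternating diagram
of a prime knot which is not a torus knot.  Add a circle which meets
the projection plane in two nonadjacent regions and bounds a vertical
disk meeting the knot twice.  Then the resulting link is hyperbolic.
The two regions met by $Q_1$ are opposite at a crossing of $J$, so
they have the same checkerboard color and are not adjacent.  Hence
$J\cup Q_1$ is hyperbolic.  The twist identifies its exterior with
$E(Q)$, so $Q$ is hyperbolic.

\begin{lemma} Suppose $X,X'$ are admissible and $Q[X]=\e\,Q[X']$.
  Then $\e=1$ and $X=X'$.  In particular $Q[X]$ is not reversible.
\end{lemma}

\proof As above, we may assume that the homeomorphism takes $X$ to
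$X'$ and restricts to a homeomorphism $h$ of $E(Q)$ which acts on
$H_1(T_0)$ as $\e$.  Since the linking number is nonzero, both maps
$H_1(T_i;\QQ)\to H_1(E(Q);\QQ)$ are isomorphisms.  Hence $h$ acts on
$H_1(T_1)$ as $\e$ too, and $X=\e X'$.  Now regard $h$ as a
homeomorphism of $E(J\cup Q_1)$.  It preserves every slope on the
boundary, so it extends over $S^3$.  If $\e=-1$ the extension reverses
$J$, which is impossible.  \qed

\medskip

An {\it operator\/} is a finite composition $\Phi$ of maps of the
three types
$$X\mapsto -X,\qquad X\mapsto Q[X],\qquad X\mapsto[X,Z],$$
where in each map of the third type $Z$ is a fixed admissible
manifold.  These manifolds $Z$, listed with multiplicity, are the {\it
  coefficients\/} of $\Phi$.  Operators take admissible manifolds to
admissible manifolds.  Let $M_\Phi$ be the connected sum of the
manifolds $\widehat Z$ over all coefficients $Z$ of $\Phi$, the empty
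sum being $S^3$.

\begin{lemma} (1) $\widehat{-X}=\widehat{Q[X]}=\widehat X$, and
  $\widehat{[X,Z]}=\widehat X\,\#\,\widehat Z$.

  (2) $\Phi(U)=U\,\#\,M_\Phi$ for every operator $\Phi$.
\end{lemma}

\proof If $L_i$ is a trivial knot then $E(L_i)$ is a solid torus in
which $l_i$ bounds a disk, so gluing $X$ to it gives $\widehat X$.
Filling $E(Q)$ and $E(B)$ along $m_0$ gives $E(Q_1)$ and
$E(B_1)\,\#\,E(B_2)$ respectively, and (1) follows.  Similarly
$Q[U]=E(Q_0)=U$, and
$$[U,Z]=E(B_0)\,\#\,(E(B_2)\cup Z)=U\,\#\,\widehat Z.$$
Since $-U=U$, and gluing along the boundary commutes with connected
sum in the interior, (2) follows by induction.  \qed

\medskip

By Lemma 2.2(1) the manifold $[X,Z]$ is reversible when $X=Z$, and a
reversible manifold stays reversible under further brackets.  The next
lemma uses this to produce reversibility at finitely many prescribed
inputs.

\begin{lemma} Let $Z_1,\dots,Z_N$ be admissible and not reversible,
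  with $Z_i\ne\pm Z_j$ for $i\ne j$.  Define operators by
  $$\Psi_0(X)=X,\qquad
  \Psi_j(X)=[\Psi_{j-1}(X),\,\Psi_{j-1}(Z_j)].$$
  Then the following hold for $0\le j\le N$ and all admissible $X,X'$.

  (1) $\Psi_j(X)=\pm\Psi_j(X')$ if and only if $X=\pm X'$.

  (2) $\Psi_j(X)$ is reversible if and only if $X$ is reversible or
  $X=\pm Z_i$ for some $i\le j$.
\end{lemma}

\proof First consider one bracket.  Let $Y,Y',Z$ be admissible, with
$Z$ not reversible.  We claim that

\medskip

(a) $[Y,Z]=\pm[Y',Z]$ if and only if $Y=\pm Y'$;

(b) $[Y,Z]$ is reversible if and only if $Y$ is reversible or $Y=\pm
Z$.

\medskip

\noindent The ``if'' parts follow from Lemma 2.2(1).  If
$[Y,Z]=\pm[Y',Z]$ then by Lemma 2.2(2) either $Y=\pm Y'$, or $Y=\pm Z$
and $Z=\pm Y'$.  This proves (a).  If $[Y,Z]=-[Y,Z]$, apply Lemma
2.2(2) with $\e=-1$.  In case (i) we have $\beta=1$ because $Z$ is not
reversible, so $\alpha=-1$ and $Y$ is reversible.  In case (ii) we
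have $Y=\pm Z$.  This proves (b).

The lemma is clear for $j=0$.  Assume it for $j-1$, and put
$Z=\Psi_{j-1}(Z_j)$.  By (2) for $j-1$, $Z$ is not reversible.  Now
(1) for $j$ follows from (a).  By (b), $\Psi_j(X)$ is reversible
exactly when $\Psi_{j-1}(X)$ is reversible or
$\Psi_{j-1}(X)=\pm\Psi_{j-1}(Z_j)$.  By (1) for $j-1$ the latter means
that $X=\pm Z_j$, so (2) holds for $j$.  \qed

\medskip

The first three of these operators are shown in Table 2.1.  The last
column lists the nonreversible admissible inputs at which they become
reversible.

$$
\begin{array}{lll}
j & \Psi_j(X) & X \\
\hline
1 & [X,Z_1] & \pm Z_1\\
2 & [[X,Z_1],\,[Z_2,Z_1]] & \pm Z_1,\ \pm Z_2\\
3 & [\,[[X,Z_1],[Z_2,Z_1]],\ [[Z_3,Z_1],[Z_2,Z_1]]\,]\quad &
\pm Z_1,\ \pm Z_2,\ \pm Z_3
\end{array}
$$
\centerline{Table 2.1 \qquad The operators $\Psi_j$}

\begin{thm} Let $\cX$ be a finite set of admissible manifolds.  There
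  are operators $\Theta^+$ and $\Theta^-$ with the same coefficients,
  all obtained from members of $\cX$ by repeated use of $Q[\,\cdot\,]$
  and $[\,\cdot\,,\cdot\,]$, such that for all admissible $X,X'$ and
  all signs $\e,\delta$ the following hold.

  (1) $\Theta^\e(X)\ne-\Theta^\delta(X')$.

  (2) $\Theta^\e(X)=\Theta^\delta(X')$ if and only if $X=X'$ and
  either $\e=\delta$ or $X\in\cX$.
\end{thm}

\proof Let $X_1,\dots,X_N$ be the distinct members of $\cX$, and put
$Z_j=Q[X_j]$.  By Lemma 2.3 these satisfy the hypotheses of Lemma 2.5.
Let $\Psi=\Psi_N$, and define
$$\Theta^\e(X)=Q[\,\e\,\Psi(Q[X])\,].$$
By Lemma 2.3, (1) holds, and $\Theta^\e(X)=\Theta^\delta(X')$ is
equivalent to
$$\e\,\Psi(Q[X])=\delta\,\Psi(Q[X']).$$
This equation implies $Q[X]=\pm Q[X']$ by Lemma 2.5(1), and hence
$X=X'$ by Lemma 2.3.  So assume $X=X'$.  If $\e=\delta$ the equation
holds.  If $\e\ne\delta$ it says that $\Psi(Q[X])$ is reversible.
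Since $Q[X]$ is not reversible, by Lemma 2.5(2) this happens exactly
when $Q[X]=\pm Q[X_j]$ for some $j$.  By Lemma 2.3 this is equivalent
to $X\in\cX$.  \qed

\section{Shared surgeries}

Let $k\cup w$ be the Whitehead link, and consider $k$ as a knot in the
solid torus $V=E(w)$.  Mark $V$ by the meridian and longitude of $w$,
so that $V=U$.  For $r\in\QQ$ let $W_r$ be the result of $r$ surgery
on $k$ in $V$, with the same marking.

Let $A$ be the exterior of the knot $8_{20}$, with its usual marking.
All we need about this knot is that it is smoothly slice, is not
amphichiral, and is hyperbolic with volume $4.12\ldots$; see [LM].
The Whitehead link is hyperbolic with the smaller volume $3.66\ldots$.

\begin{lemma} Let $r,s\in\QQ$.

  (1) $W_r$ is admissible, and none of its JSJ pieces is homeomorphic
  to $A$.

  (2) If $W_r=W_s$ then $r=s$.

  (3) $\widehat{W_r}$ is the result of $r$ surgery on the unknot.  In
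  particular it is $S^3$ if $r=1/n$.
\end{lemma}

\proof (1) By Gabai [Ga] and Scharlemann [Sch], if a knot in a solid
torus does not lie in a ball and is neither a closed braid nor cabled,
then every nontrivial surgery on it is irreducible with incompressible
boundary.  This applies to $k$, which is hyperbolic in $V$ and has
winding number $0$.  The Gromov norm of $W_r$ is, up to a universal
factor, the sum of the volumes of its hyperbolic pieces, and the norm
does not increase under Dehn filling [Som; Th, Section 6.5].  So each
hyperbolic piece has volume at most that of the Whitehead link, which
is less than that of $A$.

(2) One of the $\pm1$ surgeries on $w$ turns $k$ into a trefoil, and
does not change the slopes on $k$ because the linking number is $0$.
Filling $W_r$ and $W_s$ along this slope, we get an orientation
preserving homeomorphism between the $r$ and $s$ surgeries on a
trefoil.  Boyer and Lines [BL] showed that this forces $r=s$ for any
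knot whose symmetrized Alexander polynomial has $\Delta''(1)\ne0$.
For the trefoil $\Delta''(1)=2$.

(3) Filling along $\mu$ erases $w$, and $k$ is trivial in $S^3$.  \qed

\medskip

For $R\subset\QQ$ let $\cW(R)$ be the smallest class of marked
manifolds which contains $W_r$ for all $r\in R$ and is closed under
$Q[\,\cdot\,]$, $[\,\cdot\,,\cdot\,]$ and change of sign.  Its members
are admissible.  By Lemmas 2.4(1) and 3.1(3), if $Z\in\cW(R)$ then
$\widehat Z$ is a connected sum of surgeries on the unknot with slopes
in $R$.  Hence the same is true of $M_\Phi$ when the coefficients of
$\Phi$ lie in $\cW(R)$.

For a marked manifold $X$, let $X\cup A$ be the closed manifold
obtained by identifying $(\mu,\lambda)$ on $\bdd X$ with
$(\lambda,\mu)$ on $\bdd A$.  Then $U\cup A=S^3$.  For any operator
$\Phi$, Lemma 2.4(2) gives
$$k\ \subset\ V\ \subset\ \Phi(V)\cup A\ =\ M_\Phi.$$
Let $K_\Phi$ be the knot $k$, considered as a knot in $M_\Phi$.  Its
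exterior is a union of irreducible manifolds along incompressible
tori, so it is irreducible.  The preferred longitude of $k$ is
null-homologous in $E(k\cup w)$.  Hence $K_\Phi$ is null-homologous,
its slopes agree with those of $k$, and doing the surgery inside $V$
gives
$$K_\Phi(r)=\Phi(W_r)\cup A. \eqno(*)$$

\begin{lemma} Let $\Phi,\Phi'$ be operators with coefficients in
  $\cW(R)$, and let $r\in\QQ$.

  (1) If $\Phi(W_r)=\Phi'(W_r)$ then there is an orientation
  preserving homeomorphism from $K_\Phi(r)$ to $K_{\Phi'}(r)$.

  (2) If $K_\Phi(r)$ and $K_{\Phi'}(r)$ are homeomorphic then
  $\Phi(W_r)=\pm\Phi'(W_r)$.

  (3) If all slopes in $R$ are of the form $1/n$ then $M_\Phi=S^3$,
  and $K_\Phi$ is an untwisted Whitehead double of a nontrivial
  smoothly slice knot.
\end{lemma}

\proof (1) is immediate from $(*)$.

(2) The JSJ pieces of $\Phi(W_r)\cup A$ are $A$, copies of $E(B)$ and
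$E(Q)$, and pieces of various $W_s$.  The link exteriors have more
than one boundary component, so by Lemma 3.1(1) only one piece is
homeomorphic to $A$.  The same holds for $\Phi'$.  We may therefore
assume that the homeomorphism $f$ takes $A$ to $A$, and hence
$\Phi(W_r)$ to $\Phi'(W_r)$.  By Gordon and Luecke [GL] every
homeomorphism of $A$ extends over $S^3$.  Since $8_{20}$ is not
amphichiral, $f$ preserves orientation.  It also preserves the
longitudinal slope of $A$, so by Lemma 2.1 it acts on $H_1(\bdd A)$ as
$\pm1$.  Thus $\Phi(W_r)=\pm\Phi'(W_r)$.

(3) Here $\widehat Z=S^3$ for every coefficient $Z$, so $M_\Phi=S^3$.
Write $\Phi=\phi_p\circ\dots\circ\phi_1$, where each $\phi_j$ is of
one of the three basic types.  Put $V_0=V$ and $V_j=\phi_j(V_{j-1})$.
By Lemma 2.4(2) each $V_j$ equals $U$, so $V_0\subset\dots\subset V_p$
are solid tori in $S^3$.  Let $C_j$ be the core of $V_j$.  We show by
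downward induction that $C_j$ is slice and that the curve $\mu$ on
$\bdd V_j$ is its preferred longitude.  This is true for $C_p=8_{20}$.

Assume it for $j$.  If $\phi_j$ is a change of sign there is nothing
to prove.  Otherwise consider the 3-sphere $\widehat{V_j}$, in which
$V_j$ is unknotted with preferred longitude $\mu$.  The exterior of
$V_{j-1}$ in this sphere is $E(Q_1)$ or $E(B_1)\,\#\,\widehat Z$.  In
both cases it is a solid torus in which $l_1$ bounds a disk, and $l_1$
is the curve $\mu$ on $\bdd V_{j-1}$.  Therefore $C_{j-1}=P(C_j)$ is
an untwisted satellite whose pattern $P$ takes the unknot to the
unknot.  Untwisted satellite operations preserve linking numbers and
concordance, so $\mu$ is the preferred longitude of $C_{j-1}$, and
$C_{j-1}$ is slice.

It follows that $K_\Phi$ is an untwisted Whitehead double of the slice
knot $C_0$.  The exterior of $C_0$ has incompressible boundary, so
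$C_0$ is nontrivial.  \qed

\medskip

Fix an integer $d\ge2$ and a finite set $R\subset\QQ$.  Suppose that a
partition $P_r$ of $\{1,\dots,d\}$ is given for each $r\in R$.  For
$r\in\QQ-R$ let $P_r$ be the partition into singletons.  We write
$a\sim_r b$ if $a$ and $b$ lie in the same block of $P_r$.

\begin{lemma} There are operators $\Phi_1,\dots,\Phi_d$ with the same
  coefficients, all in $\cW(R)$, such that for every $r\in\QQ$ we have
  $\Phi_a(W_r)=\Phi_b(W_r)$ if $a\sim_r b$, and
  $\Phi_a(W_r)\ne\pm\Phi_b(W_r)$ otherwise.
\end{lemma}

\proof Let $I_1,\dots,I_t$ be all the subsets of $\{1,\dots,d\}$.  Let
$\e(i,a)$ be $+$ if $a\in I_i$, and $-$ otherwise.  Let $R_i$ be the
set of $r\in\QQ$ for which $I_i$ is not a union of blocks of $P_r$.
Then $R_i\subset R$.

Let $\Phi_a^0$ be the identity.  Having defined $\Phi_a^{i-1}$ for all
$a$, apply Theorem 2.6 to the finite set
$$\cX_i=\{\,\Phi_a^{i-1}(W_s)\ |\ 1\le a\le d,\ s\in R_i\,\}$$
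to get operators $\Theta_i^\pm$, and put
$\Phi_a^i=\Theta_i^{\e(i,a)}\circ\Phi_a^{i-1}$.  Finally let
$\Phi_a=\Phi_a^t$.  By induction the coefficients lie in $\cW(R)$ and
do not depend on $a$.

If $\Phi_a^i(W_r)=\Phi_b^i(W_s)$, then $i$ applications of Theorem
2.6(2) give $W_r=W_s$, so $r=s$ by Lemma 3.1(2).  It follows that
$\Phi_a^{i-1}(W_r)\in\cX_i$ if and only if $r\in R_i$.  Theorem 2.6(2)
now says that $\Phi_a^i(W_r)=\Phi_b^i(W_r)$ if and only if
$\Phi_a^{i-1}(W_r)=\Phi_b^{i-1}(W_r)$ and either $\e(i,a)=\e(i,b)$ or
$r\in R_i$.

By induction, $\Phi_a(W_r)=\Phi_b(W_r)$ if and only if
$\e(i,a)=\e(i,b)$ for all $i$ with $r\notin R_i$.  This says that
every union of blocks of $P_r$ contains both or neither of $a$ and
$b$, which is the condition $a\sim_r b$.  By Theorem 2.6(1) we never
have $\Phi_a(W_r)=-\Phi_b(W_r)$.  \qed

\begin{thm} Let $R$ be a finite set of slopes of the form $1/n$, where
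  $n$ is a nonzero integer.  For each $r\in R$ let $P_r$ be a
  partition of $\{1,\dots,d\}$.  Then there are distinct knots
  $K_1,\dots,K_d$ in $S^3$ such that the following hold for $a\ne b$
  and $r\in\QQ$.

  (1) If $r\in R$ and $a,b$ lie in the same block of $P_r$, then $K_a$
  and $K_b$ share the slope $r$.

  (2) In all other cases $K_a(r)$ and $K_b(r)$ are not homeomorphic.

  Each $K_a$ is an untwisted Whitehead double of a nontrivial slice
  knot.  In particular it is smoothly slice and has genus one.
\end{thm}

\proof Take the operators of Lemma 3.3 and put $K_a=K_{\Phi_a}$.  By
Lemma 3.2(3) these are knots in $S^3$ of the stated type.  Statements
(1) and (2) follow from Lemma 3.3 and Lemma 3.2(1)--(2).  Since
$0\notin R$, the knots have pairwise nonhomeomorphic $0$ surgeries, so
they are distinct, even up to mirror image.  \qed

\medskip

Taking each $P_r$ to have a single block gives the result announced in
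the introduction.

\begin{cor} For any $d\ge2$ and any nonzero integers $n_1,\dots,n_N$
  there are $d$ distinct knots in $S^3$, any two of which share
  exactly the slopes $1/n_1,\dots,1/n_N$.  In particular there is no
  bound on the number of slopes shared by two distinct knots.  \qed
\end{cor}

The form of the slopes was used only to identify the ambient manifold
and the type of the knots.  Without it we have the following.

\begin{thm} Let $R\subset\QQ$ be any finite set, with a partition
  $P_r$ of $\{1,\dots,d\}$ for each $r\in R$.  Then there is a
  connected sum $M$ of surgeries on the unknot with slopes in $R$, and
  there are null-homologous knots $K_1,\dots,K_d$ in $M$ with
  irreducible exteriors, which satisfy (1) and (2) of Theorem 3.4.
\end{thm}

\proof The operators $\Phi_a$ of Lemma 3.3 have the same coefficients,
so $M=M_{\Phi_a}$ does not depend on $a$.  It has the stated form
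because the coefficients lie in $\cW(R)$.  Put $K_a=K_{\Phi_a}$ and
apply Lemma 3.2(1)--(2).  \qed

\section{A conjecture and some remarks}

For a pair of knots one application of Theorem 2.6 is enough.  Given
distinct nonzero integers $n_1,\dots,n_N$, let
$\cX=\{W_{1/n_1},\dots,W_{1/n_N}\}$.  By Theorem 2.6 and Lemmas 3.1(2)
and 3.2, the knots $K_{\Theta^+}$ and $K_{\Theta^-}$ share exactly the
slopes $1/n_j$.  The exterior of one is obtained from that of the
other by cutting along a single torus and regluing by $-1$.

These knots are explicit but large.  Each $W_{1/n}$ is the exterior of
a nontrivial twist knot, so it has one JSJ piece, and $Q[W_{1/n}]$ has
two.  Each step in Lemma 2.5 doubles the number of pieces and adds
one.  Counting also $A$ and the last copy of $E(Q)$, we find that the
exterior of $K_{\Theta^\pm}$ has $3\cdot2^N+1$ pieces.  We do not know
whether exponential growth is necessary.

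Each shared slope in these examples comes from a symmetry of a
different Borromean piece.  Nothing of this kind is available when the
exterior has only one piece, which suggests the following.

\begin{conj} There is a constant $C$ such that any two distinct
  hyperbolic knots in $S^3$ share at most $C$ slopes of the form
  $1/n$.
\end{conj}

By Theorem 3.4 and Corollary 3.5 the corresponding statement is false
for prime knots, and even for slice knots of genus one.

\end{document}
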